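# Exact Homotopic Fréchet Distance Among Obstacles in $\tilde O(N^5)$ Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The homotopic Fréchet distance compares two curves with a leash that moves continuously and cannot pass over obstacles. Suppose the curves have $m$ and $n$ edges, the obstacles have $k$ vertices, and $N=m+n+k$. Since 2008, the best exact algorithms have taken $O(N^9\log N)$ time for polygonal obstacles and $O(N^7\log N)$ time for point obstacles. We compute the exact distance in $\tilde O(mnk^2N)\subseteq\tilde O(N^5)$ expected time in both cases.

The algorithm rests on two structural facts. First, a set of $O(mnk^2)$ homotopy classes of leashes dominates all other classes. This improves the previous $O(mnk^4)$ bound for polygonal obstacles and is tight. Second, the decision problem for these classes can be solved in amortized near-linear time per class, although each free space diagram has $mn$ cells.

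## 1. Introduction

Trajectories of vehicles, robots, and animals are often recorded in environments with obstacles. Two trajectories that pass on opposite sides of an obstacle may be close in the plane and still be very different. The Fréchet distance is the length of the shortest leash with which a person and a dog can traverse two curves without backing up. The *homotopic* Fréchet distance also requires the leash to move continuously, so that it can be caught on an obstacle. The walkers choose how the leash is threaded through the obstacles at the start. There are infinitely many such choices, called *homotopy classes*, and the main difficulty is to find the best one.

Without obstacles, Alt and Godau [1] compute the Fréchet distance in $O(mn\log mn)$ time. Logarithmic factors have since been removed (see [7]), but a strongly subquadratic algorithm would refute the Strong Exponential Time Hypothesis [3]. Cook and Wenk [9] obtain near-quadratic time for a geodesic leash inside a simple polygon. They show that only the boundaries of a free space cell matter, and they replace parametric search by random sampling among the red-blue intersections of monotone functions. They also treat a domain with obstacles, but only for one prescribed initial leash. Har-Peled et al. [12] give a logarithmic approximation of the homotopic Fréchet distance for curves on the boundary of a triangulated disk.

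To our knowledge, the only exact algorithm that optimizes over all classes is due to Chambers, Colin de Verdière, Erickson, Lazard, Lazarus, and Thite [5]. It lists $O(mnk^2)$ classes for point obstacles and $O(mnk^4)$ classes for polygonal obstacles, and it spends $O(mnk\log mnk)$ time on each. The totals are $O(N^7\log N)$ and $O(N^9\log N)$. Improving these bounds was left open in [5], and $O(N^9\log N)$ is still the bound quoted in recent work [14].

This paper reduces both the number of classes and the time per class. We compute the exact homotopic Fréchet distance among point and polygonal obstacles in $\tilde O(mnk^2N)\subseteq \tilde O(N^5)$ expected time and $\tilde O(N^7)$ worst-case time. Here $\tilde O$ hides polylogarithmic factors in $N$.

Like Cook and Wenk, we compare monotone functions only at the ends of an interval, and let random choices drive the search for the optimum. Our comparisons are between entire homotopy classes. The lengths of two competing routes to a segment differ by a monotone function, so the segment's endpoints reveal whether one route is always better. The main new step is a charging argument which shows that only $O(mnk^2)$ classes survive such comparisons. We then show that, amortized over these classes, only $O(1)$ edges of one curve can see the other curve. The rest of the free space diagram can be crossed without visiting its cells.

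## 2. Preliminaries

Let $D$ be the interior of a simple polygon minus a set of pairwise disjoint obstacles inside it. Each obstacle is a point or a closed simple polygon, and $D$ has $k$ vertices in total. Obstacles in the whole plane are handled by adding a large enclosing triangle. Let $A:[0,m]\to D$ and $B:[0,n]\to D$ be polygonal curves with vertices at the integer parameters. The curves may cross themselves and each other. We make the usual assumption that no three input vertices are collinear, and we use the real RAM with square roots.

Let $U$ be the universal cover of $D$, completed by its boundary $\partial U$, and let $\Gamma$ be its group of deck transformations. Unless a curve is named, *vertex* means a vertex $v$ of $D$ or a lift $\tilde v\in\partial U$ of it. We use the following standard facts [2, 13].

- Every triangulation of $D$ on its $k$ vertices lifts to a triangulation of $U$ whose dual graph is a tree. Given two lifts of a triangle, exactly one element of $\Gamma$ maps the first to the second.
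- A finite subtree forms a convex disk in $U$ with all vertices on its boundary. The funnel and shortest path tree algorithms for simple polygons [11] work in such a disk.
- $U$ is a CAT(0) space. The geodesic $\pi(a,b)$ is unique, depends continuously on $a$ and $b$, and bends only at vertices. Its length $d(a,b)$ is jointly convex when $a$ and $b$ move along line segments.

For vertices $u,v$ of $D$, let $\rho(u,v)$ be the length of a shortest path between them in the closure of $D$. This is the minimum of $d(\tilde u,\tilde v)$ over all lifts. All these paths can be computed from the visibility graph in $O(k^3)$ time. Two subsets of $U$ *see* each other if they are joined by a geodesic, possibly of length zero, that contains no vertex.

Fix lifts $\tilde A$ and $\tilde B$. A continuously moving leash lifts to one that joins $\tilde A$ to $\gamma\tilde B$ for some $\gamma\in\Gamma$. We call $\gamma$ its *class*. Define
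$$d_\gamma(s,t)=d(\tilde A(s),\gamma\tilde B(t)),\qquad \delta_\gamma=\inf_{M}\ \max_{(s,t)\in M}d_\gamma(s,t),$$
where $M$ ranges over monotone paths from $(0,0)$ to $(m,n)$. Within a class, all leashes may be taken to be geodesics [5]. Hence the homotopic Fréchet distance is
$$\delta_{HF}(A,B)=\inf_{\gamma\in\Gamma}\delta_\gamma .$$
A class $\gamma'$ *dominates* $\gamma$ if $d_{\gamma'}\le d_\gamma$ everywhere. In that case $\delta_{\gamma'}\le\delta_\gamma$.

Given $\gamma$ and $\varepsilon$, a point $(s,t)$ is *free* if $d_\gamma(s,t)<\varepsilon$. It is *reachable* if a monotone path of free points leads to it from $(0,0)$. Thus $(m,n)$ is reachable exactly when $\delta_\gamma<\varepsilon$. The inequality is strict because many classes may have the same value.

The integer grid divides $[0,m]\times[0,n]$ into *cells*. The free space in a cell is convex, so reachability can be propagated through a cell in constant time once the free intervals on its four boundaries are known [1, 9].

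### 2.1. Gates, Funnels, and Hourglasses

A *chord* is a line segment in $U$ that meets $\partial U$ exactly in its two endpoints. It cuts $U$ into two closed convex sides. A *gate* is a chord between two vertices, with one side designated as its *front* and the other as its *back*.

A vertex $\tilde v$ in the front of a gate $g$ is a *port* of $g$ in either of two cases. It may be an endpoint of $g$. Otherwise it must have a *witness*, which is a segment from $\tilde v$ to an interior point of $g$ that meets $\partial U$ only in $\tilde v$.

The next three lemmas restate familiar properties of funnels and hourglasses [10, 11] in the form we need.

**Lemma 2.1.** *For every vertex $\tilde w$ in the front of a gate $g$, some port of $g$ lies on all geodesics from $\tilde w$ to points of $g$.*

*Proof.* These geodesics form a funnel. They share an initial path that ends at the apex, which is a vertex in the front of $g$. If the funnel has empty interior, the apex is an endpoint of $g$. Otherwise a ray from the apex between the two sides of the funnel gives a witness. ∎

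**Lemma 2.2.** *Let $g$ and $h$ be gates, each in the front of the other. Either $g$ sees $h$, or some vertex lies on all geodesics from points of $g$ to points of $h$.*

*Proof.* Gates that coincide see each other. Otherwise $g=pq$ and $h=p'q'$ are boundary edges of a convex disk. Name their endpoints so that $p,q,q',p'$ is the order around this disk. All geodesics from $g$ to $h$ lie in the hourglass $H$ between the non-crossing geodesics $\lambda=\pi(p,p')$ and $\lambda'=\pi(q,q')$. Every vertex in $H$ lies on $\lambda\cup\lambda'$. If $\lambda$ and $\lambda'$ meet, their first common point is a vertex, and every path from $g$ to $h$ in $H$ contains it.

If they are disjoint, let $z\in\lambda$ and $z'\in\lambda'$ be a closest pair. Then $\pi(z,z')$ is a segment across $H$. Let $\chi$ be the chord perpendicular to it at its midpoint. A common point of $\chi$ and $\lambda$ would form, with $z$ and the midpoint, a triangle that has two angles of at least $\pi/2$. This is impossible in a CAT(0) space, and the same argument applies to $\lambda'$. So $\chi$ strictly separates $\lambda$ from $\lambda'$ and therefore meets both gates. Its part between the gates lies in $H$ and contains no vertex. ∎

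**Lemma 2.3.** *If $\tilde u$ and $\tilde v$ are vertices in the front of a gate $g$, then $d(x,\tilde u)-d(x,\tilde v)$ is monotone as $x$ moves along $g$.*

*Proof.* Take a convex disk in the front of $g=pq$ that has $g$, $\tilde u$, and $\tilde v$ on its boundary, say in the order $p,q,\tilde v,\tilde u$. If $x$ precedes $x'$ on $pq$, then $\pi(x,\tilde v)$ and $\pi(x',\tilde u)$ meet. Exchanging their tails gives $d(x,\tilde u)+d(x',\tilde v)\le d(x,\tilde v)+d(x',\tilde u)$. ∎

A *chain* is a set of gates whose projections to the plane satisfy two conditions:

1. They are distinct and pairwise non-crossing.
2. Every directed line crosses at most one of them from front to back.

By the first condition, a chain has $O(k)$ gates.

## 3. Homotopy Class Properties

Fix a triangulation $T$ of $D$. The *sleeve* $S_A$ is the subtree of lifted triangles that $\tilde A$ meets. It contains at most $m$ lifts of each triangle, because a segment meets at most one. An *exit* of $S_A$ is a side shared by a triangle in $S_A$ and a triangle outside $S_A$. Define $S_B$ likewise.

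A class $\gamma$ is *overlapping* if $S_A$ and $\gamma S_B$ share a triangle. We specify a class by a *route*. A route consists of a triangle $\tau\in S_A$, a triangle $\tau'\in S_B$, and the sequence of edges of $T$ crossed by a walk from $\tau$ to $\gamma\tau'$.

A sleeve can have $\Theta(mk)$ exits, but a few chains cover all of them. The proof uses a corridor decomposition in the style of [15].

**Lemma 3.1.** *In $O(mk)$ time one can construct a set $G_A$ of gates inside $S_A$, partitioned into $O(m)$ chains, with the following property. For every exit of $S_A$, some gate of $G_A$ has $\tilde A$ in its back, and has the exit and everything beyond it in its front.*

*Proof.* Call a triangle of $S_A$ a *junction* if it contains a vertex of $\tilde A$ or has three neighbors in $S_A$. Every leaf of $S_A$ contains a vertex of $\tilde A$, so there are $O(m)$ junctions. Each exit of a junction becomes a gate that faces outward and forms a chain by itself.

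The other triangles form $O(m)$ paths, called *corridors*. Inside a corridor, $\tilde A$ consists of one or more straight segments that run from one end diagonal to the other. In particular, a corridor has $O(k)$ triangles. Apart from the end diagonals, its boundary consists of a left path and a right path.

Let $\lambda$ be the geodesic between the two ends of the left path. It lies in the corridor, strictly to the left of each of those segments. So it bends only at vertices of the left path, and it always turns left. Every edge of $\lambda$ that is not contained in $\partial U$ becomes a gate with its front on the left. An exit on the left path lies between two consecutive vertices of $\lambda$, and the gate joining these vertices has the required property.

Consider the flat disk bounded by $\lambda$, one segment of $\tilde A$, and parts of the two end diagonals. Its exterior angles sum to $2\pi$, and each of its four corners contributes at most $\pi$. Hence $\lambda$ turns by at most $2\pi$ in total, and it can be split into $O(1)$ pieces that each turn by less than $\pi$. Each piece projects to a monotone convex polygonal line, so its gates form a chain. The right path is symmetric. The funnel algorithm finds both geodesics in $O(k)$ time per corridor. ∎

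The same construction gives a set $G_B$ with $O(n)$ chains. The next lemma is essentially the count of straight leashes in [5].

**Lemma 3.2.** *Let each of $X$ and $Y$ be a chain, or let $X$ consist of one edge of $\tilde A$ and $Y$ of one edge of $\tilde B$. There are $O(k^2)$ triples $(x,y,\gamma)\in X\times Y\times\Gamma$ such that $x$ sees $\gamma y$. They can be listed, with routes of length $O(k)$, in $O(k^3)$ time.*

*Proof.* Let $P$ consist of the vertices of $D$ and, in the second case, the four endpoints of the two curve edges. Suppose $x$ sees $\gamma y$. After a small perturbation, some chord crosses both and projects into a line $\ell$ that avoids $P$.

Move $\ell$ continuously without touching $P$. It keeps crossing the projections of $x$ and $y$. The segment between the two crossings stays in $D$, because it could leave $D$ only by passing over a vertex. Hence this segment determines the same $\gamma$ throughout the motion.

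By duality, the lines avoiding $P$ form $O(k^2)$ connected families, and a representative of each can be read from the dual arrangement. A representative crosses at most two projected members of $X$ and two of $Y$. For each pair of crossings, trace the segment between them through $T$ in $O(k)$ time, and report the triple if the segment stays in $D$. ∎

Call an edge of $\tilde A$ *sighted* in class $\gamma$ if it sees $\gamma\tilde B$. Let $\kappa_\gamma$ be the number of sighted edges. Applying Lemma 3.2 to all $mn$ pairs of edges gives the following bound.

**Corollary 3.3.** $\sum_{\gamma\in\Gamma}\kappa_\gamma=O(mnk^2)$.

Away from the sighted edges, the two parameters of $d_\gamma$ separate.

**Lemma 3.4.** *If no edge of $\tilde A[i,i']$ is sighted in class $\gamma$, then*
$$d_\gamma(s,t)=d_\gamma(s,0)-d_\gamma(i,0)+d_\gamma(i,t)\qquad\text{for all }(s,t)\in[i,i']\times[0,n].$$

*Proof.* Every geodesic in question contains a vertex. All of them lie in one finite subtree, so only finitely many vertices occur.

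Fix $s$. The initial direction of $\pi(\tilde A(s),\gamma\tilde B(t))$ is continuous in $t$ and always points at one of these vertices. It is therefore constant, and the first vertex $\tilde w_s$ on the geodesic does not depend on $t$. Hence
$$d_\gamma(s,t)-d_\gamma(s,0)=d(\tilde w_s,\gamma\tilde B(t))-d(\tilde w_s,\gamma\tilde B(0)).$$
Now fix $t$. The left side is continuous in $s$, and the right side takes finitely many values. So both are constant on $[i,i']$. ∎

## 4. Minimal Profiles

This section bounds the number of competing ways to reach the gates of a chain. Section 5.1 uses the bound to discard homotopy classes. Functions on a common domain are ordered pointwise, and equal functions are counted once. A member of a set of functions is *minimal* if no other member is at most as large everywhere.

A *weight system* $\Omega$ assigns to each vertex $v$ of $D$ a finite set $\Omega(v)$ of real functions on a common domain $Z$. We require that for all $u,v$ and all $\omega\in\Omega(u)$, some $\omega'\in\Omega(v)$ satisfies $\omega'\le\omega+\rho(u,v)$. A *profile* of a gate $g$ is a function
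$$(z,y)\mapsto\omega(z)+d(\tilde v,y)\qquad\text{on }Z\times g,$$
where $\tilde v$ is a port of $g$ and $\omega\in\Omega(v)$. Lemma 2.1 and the requirement on $\Omega$ imply the following.

> (∗) If $\tilde w$ is any vertex in the front of $g$ and $\omega\in\Omega(w)$, then some profile of $g$ is at most $\omega+d(\tilde w,\cdot)$.

An *offset* is a real function $o$ on a subset of the vertices of $D$. Let $\mu(\Omega,o)$ be the number of minimal functions in
$$\{\omega+o(v)\;:\;v\in\operatorname{dom}o,\ \omega\in\Omega(v)\}.$$

The proof of the next theorem extends the "one angle, one split" rule of Chen and Han [8] from numbers to partially ordered weights. A similar count of branchings appears in Przytycki's bound on arcs that cross at most once [17].

**Theorem 4.1.** *For every chain $\beta$ there are offsets $o_1,\dots,o_r$ with $r=O(k)$ such that, for every weight system $\Omega$, the gates of $\beta$ have at most $\sum_{i=1}^r\mu(\Omega,o_i)$ minimal profiles in total.*

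*Proof.* Take a triangulation of $D$ that contains the projections of the gates of $\beta$, and lift it to $U$. A *corner* is a triangle together with one of its vertices. There are $O(k)$ corners in $D$. Let $0_v$ be the offset that is defined only at $v$ and has value $0$. We use three kinds of offsets:

- one copy of $0_v$ for each gate of $\beta$ with an endpoint over $v$;
- one copy of $0_v$ for each corner at $v$;
- for each corner $c$ at a vertex $q$, the offset $o_c(v)=|vq|$. It is defined for those $v$ whose open segment $qv$ lies in $D$ and leaves $q$ through the interior of $c$.

Represent each minimal profile by a gate $g$, a port $\tilde v$, and a weight $\omega$. The weight must be minimal in $\Omega(v)$. Hence the first kind of offset accounts for all profiles in which $\tilde v$ is an endpoint of $g$.

*Groups and forks.* For each remaining profile, choose a witness. It leaves $\tilde v$ through the interior of a lift of some corner $c_0$ at $v$. Group these profiles by the pair $(c_0,\omega)$. The second kind of offset bounds the number of groups.

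Within a group, apply deck transformations so that all witnesses start at the same $\tilde v$ in the same lift of $c_0$. Each gate moves with its witness, and its profile remains minimal. Record the sequence of triangulation edges that each witness crosses, ending with its gate. All sequences begin with the side opposite $\tilde v$.

Distinct profiles in the group have distinct sequences, because the last edge determines the gate and the position of the port relative to it. Moreover, no sequence is a proper prefix of another. Otherwise the line of one witness would cross two projected gates of $\beta$ from front to back.

So the sequences of a group with $j$ profiles form a tree with $j$ leaves. This tree has $j-1$ *forks*. A fork is a lifted triangle that witnesses enter through one side, its *base*, and in which they reach both other sides. It remains to bound the number of forks over all groups.

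*Charging a fork.* Let $\tilde q$ be the vertex of a fork opposite its base, and let $c$ be the corresponding corner of $D$. Two witnesses cross the same edges up to the base and then pass on opposite sides of $\tilde q$. The segment $\tilde v\tilde q$ lies between them, so $o_c$ is defined at $v$. We claim that
$$v'\in\operatorname{dom}o_c,\quad \omega'\in\Omega(v'),\quad \omega'+|v'q|\le\omega+|vq|\quad\Longrightarrow\quad (v',\omega')=(v,\omega).\tag{1}$$

If $v'=v$, this follows from the minimality of $\omega$. Suppose $v'\ne v$. Lift $v'q$ to a chord $\chi=\tilde v'\tilde q$ that crosses the base of the fork. The segment $\tilde v\tilde q$ meets $\chi$ only in $\tilde q$. The chord splits the angle of the fork at $\tilde q$. It therefore separates $\tilde v$ from one of the two non-base sides and from everything beyond that side.

Some profile of the group has its gate $g$ at or beyond that side. The vertices $\tilde v$ and $\tilde v'$ are on the same side of the base, so $\tilde v'$ is also in the front of $g$. For every $y\in g$, the geodesic $\pi(\tilde v,y)$ meets $\chi$ in some point $x$. Hence
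$$\begin{aligned}
d(\tilde v',y)&\le d(\tilde v',x)+d(x,y)\\
&=|v'q|-d(x,\tilde q)+d(\tilde v,y)-d(\tilde v,x)\\
&\le |v'q|-|vq|+d(\tilde v,y).
\end{aligned}$$
When $y$ is the end of the witness, we have $x\neq\tilde q$. Then $x$ is not on $\tilde v\tilde q$, and the last inequality is strict.

Thus $\omega'+d(\tilde v',\cdot)$ is at most $\omega+d(\tilde v,\cdot)$ everywhere on $Z\times g$ and is smaller somewhere. By (∗), this contradicts the minimality of the profile, and (1) follows.

By (1), the function $\omega+|vq|$ is one of those counted by $\mu(\Omega,o_c)$. Charge the fork to this function and to $c$. Again by (1), the charge determines $v$ and $\omega$. The segment $vq$ then determines the corner $c_0$, hence the group, and also the lifted triangle of the fork. So no two forks receive the same charge, and the third kind of offset bounds the number of forks. ∎

We now apply Theorem 4.1 twice, once at each end of a leash. A *pair profile* of two gates $g,h$ is a function
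$$(x,y)\mapsto d(x,\tilde u)+\rho(u,v)+d(\tilde v,y)\qquad\text{on }g\times h,$$
where $\tilde u$ is a port of $g$ and $\tilde v$ is a port of $h$. Pair profiles play the role of the "pinned" classes of [5]. A direct count gives $O(k^4)$ of them for two chains.

**Theorem 4.2.** *For two chains $\alpha$ and $\beta$, the pairs $(g,h)\in\alpha\times\beta$ have $O(k^2)$ minimal pair profiles in total. These can be computed, each with a representing pair of ports, in $\tilde O(k^3)$ time.*

*Proof.* *Ports.* The directions from a vertex $v$ to the other vertices define $O(k)$ open wedges. Any witness can be perturbed into such a wedge. All rays in a wedge cross the same projected gates, in the same homotopy class, before they leave $D$. Each ray crosses at most one gate of a chain from the front.

So a chain has $O(k^2)$ gate-port pairs, and tracing one ray per wedge finds all those in which the port is not an endpoint. The funnel algorithm gives the distances from a port to both ends of its gate in $O(k)$ time. This step takes $O(k^3)$ time in total.

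*Counting.* For $g\in\alpha$, define a weight system with domain $Z=g$ by
$$\Omega_g(v)=\{d(\cdot,\tilde u)+\rho(u,v)\;:\;\tilde u\text{ is a port of }g\}.$$
The requirement on weight systems holds by the triangle inequality for $\rho$. We claim that every offset $o$ satisfies
$$\sum_{g\in\alpha}\mu(\Omega_g,o)=O(k).\tag{2}$$

This is trivial if $o$ has empty domain. Otherwise let $w(u)=\min_{v\in\operatorname{dom}o}\,(\rho(u,v)+o(v))$. Then $\mu(\Omega_g,o)$ is the number of minimal functions of the form $w(u)+d(\tilde u,\cdot)$, where $\tilde u$ is a port of $g$.

Since $w(u')\le w(u)+\rho(u,u')$, the singletons $\{w(u)\}$ form a weight system on a one-point domain. The functions just described are its minimal profiles. Apply Theorem 4.1 to $\alpha$ and this system. A set of numbers has at most one minimal element, so each of the $O(k)$ terms is at most $1$. This proves (2).

The pair profiles of $g,h$ are exactly the profiles of $h$ for the system $\Omega_g$. Let $o_1,\dots,o_r$ be the offsets that Theorem 4.1 assigns to $\beta$. They do not depend on $g$. By (2), the number of minimal pair profiles is at most
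$$\sum_{i=1}^r\ \sum_{g\in\alpha}\mu(\Omega_g,o_i)=O(k^2).$$

*Computing.* By Lemma 2.3, two members of $\Omega_g(v)$ can be compared by their values at the two ends of $g$. The difference of two pair profiles is a monotone function of $x$ plus a monotone function of $y$. So pair profiles can be compared by their values at the four corners of $g\times h$. The minimal elements among $M$ vectors of dimension at most four can be found in $O(M\log^2M)$ time [16].

First find the minimal members of every $\Omega_g(v)$. These sets have total size $O(k^3)$. By (2) with $o=0_v$, only $O(k)$ members remain for each $v$, summed over all $g\in\alpha$. Combine each of the $O(k^2)$ gate-port pairs $(h,\tilde v)$ of $\beta$ with the members that remain for $v$. This yields $O(k^3)$ pair profiles, including all minimal ones. Finally, keep the minimal ones for each pair $(g,h)$. ∎

## 5. Homotopic Fréchet Algorithm

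### 5.1. Computing $O(mnk^2)$ Candidate Classes

**Theorem 5.1.** *There is a set $\mathcal C$ of $O(mnk^2)$ classes such that every class is dominated by a member of $\mathcal C$. Only $O(mnk)$ of its members are overlapping. The set can be computed deterministically in $\tilde O(mnk^3)$ time, together with a route of length $O(k)$ and the list of sighted edges for each member.*

*Proof.* The set $\mathcal C$ contains three types of classes.

- **Type (a):** all overlapping classes. Each is determined by a triangle of $S_A$ and a triangle of $S_B$ with the same projection. There are $O(mnk)$ such pairs.
- **Type (b):** all classes $\gamma$ in which some $g\in G_A$ sees $\gamma h$ for some $h\in G_B$.
- **Type (c):** for every minimal pair profile of gates $g\in G_A$ and $h\in G_B$, represented by ports $\tilde u$ and $\tilde v$, one class $\gamma$ with $d(\tilde u,\gamma\tilde v)=\rho(u,v)$.

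There are $O(mn)$ pairs of chains. By Lemma 3.2 and Theorem 4.2, types (b) and (c) contribute $O(mnk^2)$ classes and take $\tilde O(mnk^3)$ time.

A route of type (c) follows a witness from $g$ to $\tilde u$, then a shortest path from $u$ to $v$, and then a witness to $h$. No witness is needed for a port that is an endpoint. Each of the three parts crosses every edge of $T$ at most once, and passing around the vertices on the way adds $O(k)$ crossings. So the route has length $O(k)$.

*Domination.* Let $\gamma$ be a class that is not of type (a) or (b). The path in the dual tree between $S_A$ and $\gamma S_B$ passes through an exit of each. Let $g$ and $\gamma h$ be the gates that Lemma 3.1 provides for these exits. Each is in the front of the other, and they do not see each other.

By Lemma 2.2, some vertex $\tilde w$ lies on all geodesics between them. Fronts are convex, so $\tilde w$ is in the front of both gates. By Lemma 2.1, there are ports $\tilde u$ of $g$ and $\tilde v$ of $h$ such that, for all $x\in g$ and $y\in h$,
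$$\begin{aligned}
d(x,\gamma y)&=d(x,\tilde u)+d(\tilde u,\tilde w)+d(\tilde w,\gamma\tilde v)+d(\tilde v,y)\\
&\ge d(x,\tilde u)+\rho(u,v)+d(\tilde v,y).
\end{aligned}$$
The last expression is at least some minimal pair profile $\Phi$. Let $\gamma'$ be the type (c) class chosen for $\Phi$. The triangle inequality gives $d(x,\gamma'y)\le\Phi(x,y)\le d(x,\gamma y)$ on $g\times h$.

For any $(s,t)$, the geodesic from $\tilde A(s)$ to $\gamma\tilde B(t)$ passes through both exits in order. It meets $g$ at some $x$ no later than the first exit, and it meets $\gamma h$ at some $\gamma y$ no earlier than the second. Therefore
$$\begin{aligned}
d_\gamma(s,t)&=d(\tilde A(s),x)+d(x,\gamma y)+d(y,\tilde B(t))\\
&\ge d(\tilde A(s),x)+d(x,\gamma' y)+d(y,\tilde B(t))\ \ge\ d_{\gamma'}(s,t).
\end{aligned}$$
So $\gamma'$ dominates $\gamma$.

*Duplicates and sighted edges.* We give every class a canonical name. Join two of the triangle pairs from type (a) if their triangles are neighbors in both sleeves across the same edge of $T$. The intersection of two subtrees is connected, so the components of this graph correspond exactly to the overlapping classes.

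Given a route, cancel its backtracking steps to obtain a path in the dual tree. Find the longest prefix that lies in $S_A$ and the longest suffix that lies in $\gamma S_B$. They share a triangle exactly when $\gamma$ is overlapping, and then the component of that triangle pair is the name. Otherwise the rest of the path is the unique bridge between the sleeves, and the bridge with its two end triangles is the name. This takes $O(k)$ time per route.

Name all classes listed above. Also name the classes of the $O(mnk^2)$ triples that Lemma 3.2 gives for all pairs of curve edges. Sorting by name removes duplicates and attaches to each member of $\mathcal C$ its sighted edges. This takes $\tilde O(mnk^3)$ time. ∎

### 5.2. Querying a Cell Boundary in $\tilde O(1)$ Time

Cook and Wenk [9] examine a cell boundary by binary search in a funnel. Building their shortest path structure anew for every class would be too slow. We instead splice together paths that are precomputed for the two sleeves, in the spirit of [10].

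**Lemma 5.2.** *Allow $\tilde O((m^2+n^2)k)$ time for preprocessing. A class $\gamma\in\mathcal C$ can then be set up in $\tilde O((m+n)k)$ time if it is overlapping, and in $\tilde O(k)$ time otherwise, so that each of the following takes $\tilde O(1)$ time:*

1. *evaluating or minimizing $d_\gamma$ on a cell boundary;*
2. *finding the interval of a cell boundary on which $d_\gamma$ is below a given value;*
3. *intersecting the decreasing part of $d_\gamma$ on one cell boundary with the increasing part on another, when both boundaries are parametrized by the same curve edge.*

*Proof.* Call a geodesic *accessible* if its $i$th vertex, and the length up to that vertex, can be found in $\tilde O(1)$ time.

Let $pq$ be a segment, and suppose $\pi(a,p)$ and $\pi(a,q)$ are accessible. The two paths agree up to the apex of their funnel and have disjoint projections afterwards. So binary search finds the apex. The extensions of the funnel edges cut $pq$ into an ordered list of intervals, any one of which can be retrieved in $\tilde O(1)$ time. On each interval, $d(a,x)$ is a constant plus the Euclidean distance from $x$ to a fixed point. Since $d(a,\cdot)$ is convex, operations 1 and 2 are binary searches, and operation 3 is a nested binary search.

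It therefore suffices to make $\pi(a,b)$ accessible in $\tilde O(1)$ time for any vertex $a$ of $\tilde A$ and any vertex $b$ of $\gamma\tilde B$.

Suppose a triangle side $pq$ separates $a$ from $b$, and the four geodesics from $a$ and $b$ to $p$ and $q$ are accessible. The function $d(a,x)+d(x,b)$ is convex on $pq$. Using one-sided derivatives, search among the intervals of the first term and then among those of the second. A constant-size problem remains, and its solution is a point $x$ of $\pi(a,b)$. Each of $\pi(a,x)$ and $\pi(b,x)$ is a prefix of a given geodesic followed by one segment. Thus $\pi(a,b)$ becomes accessible in $\tilde O(1)$ time. Call this operation a *splice*.

In the preprocessing, compute the shortest path tree in $S_A$ from every vertex of $\tilde A$, and store it with lengths and ancestor pointers. Do the same for $S_B$.

For a non-overlapping class, the bridge has $O(k)$ triangles. Compute the four geodesics between the endpoints of its two exits. Two splices at the first exit connect $a$ to both ends of the second exit. A third splice gives $\pi(a,b)$.

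For an overlapping class, build the tree $S_A\cup\gamma S_B$ and root it at a common triangle. If $a$ and $b$ lie in one triangle, $\pi(a,b)$ is a segment. Otherwise the lowest common ancestor of their triangles belongs to both sleeves, and one of its sides separates $a$ from $b$. One splice suffices. ∎

### 5.3. Decision Problem for One Class

By Lemma 3.4, a run of unsighted edges has the same free space as two separated curves on a line. Near-linear reachability algorithms for such curves are due to Bringmann and Künnemann [4] and van der Horst et al. [14]. We give a direct proof of the version we need, which allows ties and strict inequalities.

**Lemma 5.3.** *Suppose $\gamma$ has been set up and no edge of $\tilde A[i,i']$ is sighted. Given the reachable points on the line $s=i$, the reachable points on the line $s=i'$ can be found in $\tilde O(i'-i+n)$ time.*

*Proof.* Put $f(s)=d_\gamma(s,0)-d_\gamma(i,0)$ and $\theta(t)=\varepsilon-d_\gamma(i,t)$. By Lemma 3.4, a point of the strip $[i,i']\times[0,n]$ is free exactly when $f(s)<\theta(t)$. The function $\theta$ is concave in each row $[j,j+1]$. Hence the free part of any vertical line within a row is an interval.

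The *samples* are the integers in $[i,i']$ and the minimizers of $f$ on each edge. The function $f$ is monotone between consecutive samples. Store the sample values in a balanced tree with subtree minima and maxima.

We use the following *retreat rule*. If $(s',t)$ is reachable, $i\le s\le s'\le i'$, and $f(s)=\min_{[s,s']}f$, then $(s,t)$ is reachable. To see this, follow a free monotone path to $(s',t)$ until it arrives at the vertical line through $s$. Project the rest of the path onto that line. The projection is still free.

Let $r_j$ be the largest sample $s$ such that $(s,j)$ is reachable, if there is one. Suppose $(s,j)$ is reachable and $s$ lies strictly between two samples. If $f$ decreases there, the next sample is reachable. Otherwise the previous sample is reachable by the retreat rule. So $r_j$ exists whenever some $(s,j)$ in the strip is reachable. Moreover, if such an $s$ exceeds $r_j$, then $f$ is non-decreasing on $[r_j,s]$.

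Row $j$ has up to two *entries* $(r,I)$.

- If the line $s=i$ has reachable points in the row, take $r=i$, and let $I$ be their heights.
- If $r_j$ exists, take $r=r_j$ and $I=\{t\in[j,j+1]:f(r_j)<\theta(t)\}$.

In both cases $I$ is an interval, and all of $\{r\}\times I$ is reachable.

*Claim.* Let $s'$ be a sample, with $s'\ge r_j$ if $r_j$ exists. A free point $(s',t)$ in row $j$ is reachable if and only if some entry $(r,I)$ has a height $t'\in I$ with $t'\le t$ and $\max_{[r,s']}f<\theta(t')$.

If the condition holds, move right from $(r,t')$ to $(s',t')$ and then up. Conversely, consider a free monotone path to $(s',t)$. Suppose it meets the line $s=i$ within the row. It then passes a maximizer of $f$ on $[i,s']$ at some height $t'$. The point $(i,t')$ is free and is not below the point where the path entered. So it is reachable, and the first entry satisfies the condition.

Otherwise the path enters the row at a point $(s,j)$ of the strip. Either $s\le r_j$, or $f$ is non-decreasing on $[r_j,s]$. In both cases the path passes a maximizer of $f$ on $[r_j,s']$ at some height $t'\in[j,t]$. Then $(r_j,t')$ is free, and the second entry satisfies the condition. This proves the claim.

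Process the rows from bottom to top. If $(i,0)$ is reachable, then $r_0$ is the largest sample $s$ with $\max_{[i,s]}f<\theta(0)$. Otherwise $r_0$ does not exist. A row without entries has no reachable point. In any other row, do the following.

1. Find the reachable interval on the line $s=i'$ by applying the claim with $s'=i'$.
2. Find the largest sample $z_j$ that is reached anywhere in the row. By the claim, this is the largest sample $s'$ for which some entry has $r\le s'$ and $\max_{[r,s']}f<\sup_I\theta$.
3. Let $r_{j+1}$ be the largest sample $s\le z_j$ with $f(s)<\theta(j+1)$, if there is one.

To justify step 3, note that no larger sample can be reachable at height $j+1$. The chosen $s$ minimizes $f$ on $[s,z_j]$, so the retreat rule makes some $(s,t)$ in the row reachable. From there we can move up to the free point $(s,j+1)$.

Each row needs $O(1)$ tree searches and $O(1)$ queries from Lemma 5.2. ∎

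**Theorem 5.4.** *After a class $\gamma\in\mathcal C$ has been set up, one can decide whether $\delta_\gamma<\varepsilon$ in $\tilde O(m+(\kappa_\gamma+1)n)$ time.*

*Proof.* The reachable part of the line $s=0$ is its initial free segment, which takes $\tilde O(n)$ time to find. Sweep from left to right. Cross the column of each sighted edge cell by cell in $\tilde O(n)$ time, using Lemma 5.2. The other columns form at most $\kappa_\gamma+1$ strips of total width at most $m$. Cross each strip with Lemma 5.3. Finally, test whether $(m,n)$ is reachable. ∎

### 5.4. Homotopic Fréchet Optimization Problem

For a single class, $\delta_\gamma$ is one of the $O(mn(m+n))$ critical values of Alt and Godau [1]. These are the two corner distances, the minima on cell boundaries, and the values at the intersections in operation 3 of Lemma 5.2.

Cook and Wenk [9, Section 5.3] search these values by sampling red-blue intersections. Their algorithm needs only constant-time propagation through a cell and the three operations of Lemma 5.2. It therefore computes $\delta_\gamma$ in $\tilde O((m+n)^2)$ expected time and $\tilde O((m+n)^3)$ worst-case time. The cubic bound, which also follows by sorting all critical values, is already enough for the theorem below.

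We cannot afford this computation for every candidate. A second use of randomness avoids it, by the standard device of scanning subproblems in random order (see [6]).

**Randomized Homotopic Fréchet Algorithm**

1. Triangulate $D$, compute $\rho$, and construct the sleeves and the gate sets $G_A$ and $G_B$ (Lemma 3.1).
2. Compute the candidate set $\mathcal C$ with its routes and sighted edges (Theorem 5.1). Perform the preprocessing of Lemma 5.2.
3. Put $\mathcal C$ in uniformly random order, and set $\varepsilon=\infty$.
4. For each $\gamma\in\mathcal C$ in turn, set up $\gamma$ and decide whether $\delta_\gamma<\varepsilon$ (Theorem 5.4). If so, compute $\delta_\gamma$ with the red-blue algorithm and set $\varepsilon=\delta_\gamma$.
5. Return $\varepsilon$ and the last class that changed it.

**Theorem 5.5.** *Let $A$ and $B$ be polygonal curves with $m$ and $n$ edges among point and polygonal obstacles with $k$ vertices, and let $N=m+n+k$. The exact homotopic Fréchet distance and an optimal class can be computed in $\tilde O(mnk^2N)\subseteq\tilde O(N^5)$ expected time and $\tilde O(N^7)$ worst-case time.*

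*Proof.* The algorithm always returns $\min_{\gamma\in\mathcal C}\delta_\gamma$. By Theorem 5.1, this equals $\delta_{HF}(A,B)$.

Steps 1 to 3 take $\tilde O(mnk^3+(m^2+n^2)k)$ time. Setting up the $O(mnk)$ overlapping classes takes $\tilde O(mnk^2(m+n))$ time, and setting up the other classes takes $\tilde O(mnk^3)$ time. By Theorem 5.4 and Corollary 3.3, the decisions take a total time of
$$\sum_{\gamma\in\mathcal C}\tilde O\big(m+(\kappa_\gamma+1)n\big)=\tilde O\big(mnk^2(m+n)\big).$$

The $j$th class is optimized only if its value is strictly smaller than all earlier values. This has probability at most $1/j$. So the expected number of optimizations is $O(\log N)$, and they take $\tilde O((m+n)^2)$ expected time together. Sorting all critical values instead would take $\tilde O(mn(m+n))$ expected time. All of these terms are $\tilde O(mnk^2N)$.

In the worst case, each of the $O(N^4)$ classes is optimized in $\tilde O(N^3)$ time. ∎

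## 6. Lower Bound on the Number of Candidates

The size of $\mathcal C$ cannot be reduced further by domination alone. The reason is that many classes can contain a straight leash, as Chambers et al. [5] observed. We include the short argument.

**Theorem 6.1.** *For all sufficiently large $m$, $n$, and $k$, there is an input with $\Omega(mnk^2)$ classes that are not dominated by any other class.*

*Proof.* Inside a large triangle, place two point obstacles near $(\pm2,0)$. Place the other $k-5$ point obstacles in general position in a tiny cluster at the origin. Flatten the cluster so that each of its $\Theta(k^2)$ partitions by a line is realized by a line close to the $x$-axis. Let $A$ wind $\lfloor m/3\rfloor$ times around the left obstacle, staying close to the triangle with corners $(-1,-1)$, $(-1,1)$, and $(-3,0)$. Let $B$ do the same on the right.

Choose a turn of $A$, a turn of $B$, and one of these lines. The line contains a straight leash between the nearly vertical edges of the two turns. This leash is the unique shortest path between its endpoints, so no other class dominates its class.

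Extend the leash along the curves to a path from $A(0)$ to $B(0)$. The angles that this path sweeps around the two outer obstacles determine the two turns. The angles around the cluster points determine the partition. So the $\Omega(mnk^2)$ classes are distinct. ∎

## 7. Conclusion

Among point and polygonal obstacles, $O(mnk^2)$ homotopy classes dominate all others, and this bound is tight. The classes are found by comparing monotone functions at the endpoints of gates. Because the domination is pointwise, the same candidates serve for any cost that is monotone in the leash lengths, such as the weak homotopic Fréchet distance.

Over all classes, only $O(mnk^2)$ columns of the free space diagrams need to be processed cell by cell. Together with randomized optimization, this gives the exact homotopic Fréchet distance in $\tilde O(N^5)$ expected time. The previous bounds were $O(N^9\log N)$ for polygonal obstacles and $O(N^7\log N)$ for point obstacles.

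We do not claim that this running time is optimal. Theorem 6.1 only limits algorithms that list a dominating set, and the best conditional lower bound we know is the quadratic one of [3]. Future work could try to reach $\tilde O(N^4)$ time by sharing the strip computations between classes, or to obtain $\tilde O(N^5)$ time deterministically.
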